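# The Serre Problem for Flat Bundles of Character Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a flat bundle over a Stein manifold is Stein, in the case where the fibre is a character variety of a surface and the monodromy lies in the mapping class group. The bundle is Stein if and only if the monodromy covering of the base carries a nonzero holomorphic function which decays exponentially in the stretch of the monodromy. In particular, the answer is the same for all non-commutative connected reductive groups. Over a bordered Riemann surface, the condition says that a weighted Poincaré series has critical exponent at most one. Over an affine variety, it says that no element of the monodromy group has a pseudo-Anosov component. The results apply to relative moduli spaces of connections and to the phase space of the sixth Painlevé equation.

## 1 Introduction

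Let $E\to B$ be a holomorphic fibre bundle whose base and fibre are Stein. In [Se], J.-P. Serre asked whether $E$ is Stein. H. Skoda gave a counterexample with fibre $\mathbb C^2$ in [Sk], and J.-P. Demailly gave one over an annulus with polynomial monodromy in [De]. G. Cœuré and J.-J. Lœb found a counterexample whose fibre is a bounded domain in [CL]. There remains the problem of characterizing the Stein bundles with a given fibre, as formulated in the introduction of [Za].

For two-dimensional bounded Reinhardt fibres, K. Oeljeklaus and D. Zaffran obtained in [OZ] a sufficient condition and an obstruction coming from a single wide annulus in the base. In [Za], Zaffran solved the problem over the annulus $\{1<|z|<e^{\mu}\}$ for Reinhardt fibres in $(\mathbb C^*)^d$ with monomial monodromy $M\in GL_d(\mathbb Z)$. Such a bundle is Stein exactly when $\mu\log\lambda\le 2\pi^2$, where $\lambda$ is the larger of the spectral radii of $M$ and $M^{-1}$. This is the result closest to ours. See also [Ta] for recent Stein criteria for other bundles.

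In this paper the base is an arbitrary Stein manifold and the fibre is a character variety. Let $S$ be a compact hyperbolic surface with mapping class group $\mathrm{Mod}(S)$, and let $G$ be a complex reductive group. A homomorphism $\varphi\colon\pi_1(B)\to\mathrm{Mod}(S)$ defines a flat bundle $E_G\to B$ with fibre $\mathrm{Hom}(\pi_1(S),G)/\!/G$. When $\varphi$ comes from a family of curves, $E_G$ is the total space of the isomonodromic deformation. We write $\Gamma$ for the image of $\varphi$ and $\widehat B\to B$ for the Galois covering with group $\Gamma$. The stretch $\|\gamma\|$ of a mapping class is the largest factor by which it multiplies the length of a simple closed curve.

In Section 2, we collect the properties of the stretch. In Section 3, we expand holomorphic functions on the $SL_2$-character variety in traces of multicurves, and estimate the coefficients by the positivity theorem of D. Thurston [Th]. In Section 4, we construct plurisubharmonic exhaustions. The idea of extracting rapidly decaying functions from an expansion along the fibres, and of using such functions as weights in a series over the monodromy group, comes from Zaffran's treatment of Laurent series over annuli. Combining the two sections, we get the main theorem (see Theorem 5.1 for the full statement).

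**Theorem 1.1.** *Let $G$ be connected, reductive and non-commutative. Then $E_G$ is Stein if and only if there is a holomorphic function $a\not\equiv0$ on $\widehat B$ such that $\sup_{\gamma K}|a|=O(e^{-\|\gamma\|})$, $\gamma\in\Gamma$, for every compact set $K\subset\widehat B$.*

The same criterion holds for $SL_2$-character varieties with fixed boundary traces. In Section 6, we turn it into a numerical condition (Theorem 6.1).

**Theorem 1.2.** *Let $B=\mathbb D/\Lambda$ be the interior of a compact bordered Riemann surface, and let $d$ be the hyperbolic distance on $\mathbb D$. Then $E_G$ is Stein if and only if*
$$\sum_{\sigma\in\Lambda}\|\varphi(\sigma)\|\,e^{-s\,d(0,\sigma0)}<\infty\qquad\text{for all }s>1.$$

In Section 7, we treat algebraic bases (Theorem 7.1).

**Theorem 1.3.** *Let $B$ be a smooth affine variety. Then $E_G$ is Stein if and only if no element of $\Gamma$ has a pseudo-Anosov component.*

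These results cannot be reduced to the case of annuli. The phase space of the sixth Painlevé equation is not Stein, although its pullback to every annulus of finite modulus is Stein (Example 7.3). We do not treat non-flat bundles, or fixed boundary conjugacy classes for groups other than $SL_2$.

## 2 Stretch of a mapping class and bundles of character varieties

Let $S$ be a compact connected oriented surface of genus $g$ with boundary components $\beta_1,\dots,\beta_n$, where $n\ge0$ and $3g-3+n\ge1$. Let $\mathrm{Mod}(S)$ be the group of isotopy classes of orientation preserving homeomorphisms which preserve each $\beta_i$. Isotopies need not fix the boundary pointwise.

We fix a hyperbolic metric with geodesic boundary, and write $\ell(c)$ for the geodesic length of a loop $c$. A *curve* is the isotopy class of a simple closed curve which is neither contractible nor parallel to the boundary. Curves $\alpha_1,\dots,\alpha_k$ *fill* $S$ if every curve has positive geometric intersection number with one of them. We use the following standard facts; see [FLP, FM].

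- **(F1)** There is a constant $C$ with $i(\alpha,\beta)\le C\ell(\alpha)\ell(\beta)$ for all curves $\alpha,\beta$.
- **(F2)** If $\alpha_1,\dots,\alpha_k$ fill $S$, there is a constant $C$ with $\ell(\beta)\le C\sum_j i(\alpha_j,\beta)$ for all curves $\beta$. Only finitely many mapping classes fix every $\alpha_j$.
- **(F3)** The number of multicurves of length at most $T$ grows polynomially in $T$.

**Definition 2.1.** For $\gamma\in\mathrm{Mod}(S)$, we put
$$\|\gamma\|=\sup_\alpha\frac{\ell(\gamma\alpha)}{\ell(\alpha)},\qquad\lambda(\gamma)=\lim_{k\to\infty}\|\gamma^k\|^{1/k},$$
where $\alpha$ runs over the curves. We call $\|\gamma\|$ the *stretch* of $\gamma$.

Clearly $\|\gamma\sigma\|\le\|\gamma\|\|\sigma\|$, and a shortest curve shows that $\|\gamma\|\ge1$. By the Nielsen–Thurston theory, $\lambda(\gamma)$ is the largest dilatation of a pseudo-Anosov component of $\gamma$, and it equals $1$ if there is no such component.

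For a complex reductive group $G$, let $X_G$ be the complex space associated with the affine scheme $\mathrm{Hom}(\pi_1(S),G)/\!/G$. For $G=GL_N$ or $SL_2$, let $t_c$ be the trace function of a loop $c$. The group $\mathrm{Mod}(S)$ acts on $X_G$, and $t_{\gamma c}(\gamma x)=t_c(x)$. For $\theta\in\mathbb C^n$, let $X_\theta\subset X_{SL_2}$ be the invariant subspace defined by $t_{\beta_i}=\theta_i$ for all $i$. We fix a lift $x_0\in X_{SL_2}$ of the holonomy of the hyperbolic metric, so that
$$|t_c(x_0)|=2\cosh(\ell(c)/2).\tag{2.1}$$

We write $\asymp$ for equality up to factors which are bounded above and below independently of $\gamma$.

**Lemma 2.2.**

(i) *If $\alpha_1,\dots,\alpha_k$ fill $S$, then $\|\gamma\|\asymp\sum_j\ell(\gamma^{-1}\alpha_j)\asymp\|\gamma^{-1}\|$.*

(ii) *There is an integer $s_0\ge1$ with $\sum_{\gamma\in\mathrm{Mod}(S)}\|\gamma\|^{-s_0}<\infty$.*

(iii) *For every loop $c$, there is a constant $C$ with $\ell(\gamma c)\le C\|\gamma\|$ for all $\gamma$.*

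(iv) *For every compact set $K\subset X_{GL_N}$, there is a constant $C$ with $\sup_K|t_c|\le e^{C\ell(c)}$ for all non-contractible loops $c$.*

*Proof.* (i) Put $I(\gamma)=\sum_{j,j'}i(\gamma\alpha_j,\alpha_{j'})$. Then $I(\gamma)=I(\gamma^{-1})$. By (F1) and (F2), we have $I(\gamma)\asymp\sum_j\ell(\gamma\alpha_j)\le C\|\gamma\|$. Conversely, every curve $\beta$ satisfies
$$\ell(\gamma\beta)\le C\sum_j i(\gamma^{-1}\alpha_j,\beta)\le C'I(\gamma)\ell(\beta).$$
So $\|\gamma\|\asymp I(\gamma)$, which gives (i).

(ii) By (F2), the tuple $(\gamma\alpha_j)_j$ determines $\gamma$ up to a bounded number of choices. By (F3), the number of $\gamma$ with $\|\gamma\|\le T$ therefore grows polynomially.

(iii) On $X_{SL_2}$, the function $t_c$ is a polynomial in the traces of finitely many curves $\alpha$ and of the $\beta_i$. The function $t_{\gamma c}$ is the same polynomial in the traces of the $\gamma\alpha$ and of the $\beta_i$. It suffices to evaluate at $x_0$ and use (2.1).

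(iv) The Kempf–Ness set maps properly onto the quotient [Ne], so $K$ is the image of a compact set of representations. By the Švarc–Milnor lemma, $c$ is represented by a word of length $O(\ell(c))$ in fixed generators of $\pi_1(S)$. The estimate follows, since $\ell(c)$ is bounded below. ∎

From now on, $B$ is a connected Stein manifold and $\varphi\colon\pi_1(B)\to\mathrm{Mod}(S)$ is a homomorphism with image $\Gamma$. Let $\widehat B\to B$ be the connected covering corresponding to $\ker\varphi$, and let $\widehat U$ be the inverse image of $U\subset B$. Using the diagonal action, we define
$$E_G=(\widehat B\times X_G)/\Gamma,\qquad E_\theta=(\widehat B\times X_\theta)/\Gamma.$$
These complex spaces may be singular. Recall that a complex space is Stein if and only if its reduction is Stein, and that a space which is finite over a Stein space is Stein [GR].

**Lemma 2.3.** *Let $G\subset GL_N$ be connected, reductive and non-commutative. Then there are finite holomorphic maps*
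$$E_\theta\longrightarrow E_{SL_2}\longrightarrow E_G\longrightarrow E_{GL_N}.$$

*Proof.* The first map is a closed embedding. The equivariant morphism $X_G\to X_{GL_N}$ is finite by Vinberg's theorem [Vi].

Choose a non-trivial homomorphism $SL_2\to G$. The pullback of $t_c$ from $X_{GL_N}$ to $X_{SL_2}$ is a non-constant polynomial in the $SL_2$-trace of $c$. Since traces generate the coordinate ring, $X_{SL_2}\to X_{GL_N}$ is finite. Hence the equivariant morphism $X_{SL_2}\to X_G$ is finite. ∎

## 3 Multicurve expansion of a holomorphic function

A *multicurve* is a formal sum $m=\sum k_j\alpha_j$, with integers $k_j>0$, of disjoint and pairwise non-isotopic curves or boundary components. The empty multicurve is allowed. We put
$$\ell(m)=\sum_j k_j\ell(\alpha_j),\qquad t_m=\prod_jT_{k_j}(t_{\alpha_j}),$$
where $T_k(\zeta+\zeta^{-1})=\zeta^k+\zeta^{-k}$. Thus $T_k(t_\alpha)$ is the trace of the loop $\alpha^k$.

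The functions $t_m$ form a basis of the coordinate ring $R$ of $X_{SL_2}$ [PS, CM]. Let $\mathcal M$ be the set of multicurves which contain no boundary component. It follows that the $t_m$ with $m\in\mathcal M$ form a basis of the coordinate ring $R_\theta$ of $X_\theta$. For $f\in R_\theta$, we write $f=\sum_{m\in\mathcal M}a_m(f)t_m$.

Let $\tau_m=\pm t_m$, with the sign chosen so that $\tau_m(x_0)>0$. The lift $x_0$ determines a spin structure. It identifies $R$ with the complexified twisted skein algebra of $S$, and the $\tau_m$ with the bracelets basis. So the positivity theorem takes the following form.

**Theorem 3.1** (D. Thurston [Th, Theorem 1]). *Every product $\tau_m\tau_{m'}$ is a linear combination of the $\tau_{m''}$ with non-negative integer coefficients.*

We use it to extend the coefficients $a_m$ to holomorphic functions.

**Proposition 3.2.** *To each $f\in\mathcal O(E_\theta)$ one can attach functions $a_m(f)\in\mathcal O(\widehat B)$, $m\in\mathcal M$, with the following properties. Here $f$ is regarded as a $\Gamma$-invariant function on $\widehat B\times X_\theta$.*

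(i) *If $f(b,\cdot)\in R_\theta$, then $a_m(f)(b)=a_m(f(b,\cdot))$.*

(ii) *$f(b,x)=\sum_m a_m(f)(b)\,t_m(x)$ at every point $(b,x)$.*

(iii) *For every compact set $K\subset\widehat B$ and every $T>0$, there is a constant $C$ with $\sup_K|a_m(f)|\le Ce^{-T\ell(m)}$ for all $m$.*

(iv) *$a_m(f)(\gamma b)=a_{\gamma^{-1}m}(f)(b)$ for $\gamma\in\Gamma$.*

*Proof.* Choose curves or boundary components $c_1,\dots,c_q$ whose traces $y_1,\dots,y_q$ generate $R$. They embed $X_\theta$ in $\mathbb C^q$. By Theorem 3.1, a monomial of degree $D$ can be written in $R$ as
$$y^\nu=\pm\sum_mN_m\tau_m,\qquad N_m\in\mathbb Z_{\ge0}.$$
We evaluate at $x_0$. Since $\tau_m(x_0)\ge e^{\ell(m)/2}$, we get
$$\sum_mN_me^{\ell(m)/2}\le A_0^D,\qquad A_0=\max_j|y_j(x_0)|.$$
So $\sum N_m\le A_0^D$, and $N_m\neq0$ implies $\ell(m)\le2D\log A_0$. In particular, the boundary components occur in such an $m$ with total multiplicity $O(D)$.

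Now substitute $t_{\beta_i}=\theta_i$ and use $|T_k(\theta_i)|\le(|\theta_i|+2)^k$. We obtain a constant $A\ge1$ such that, for $m\in\mathcal M$,
$$|a_m(y^\nu)|\le A^{|\nu|},\qquad a_m(y^\nu)=0\quad\text{if }\ell(m)>A|\nu|.$$

For an entire function $F=\sum F_\nu y^\nu$ on $\mathbb C^q$, put $a_m(F)=\sum_\nu F_\nu a_m(y^\nu)$. Given $T$, let $P$ be the closed polydisc of radius $2qAe^{AT}$. There are at most $q^D$ monomials of degree $D$, so the Cauchy inequalities give
$$|a_m(F)|\le\sup_P|F|\sum_{D\ge\ell(m)/A}2^{-D}e^{-ATD}\le2e^{-T\ell(m)}\sup_P|F|.\tag{3.1}$$
In particular, $a_m$ is continuous on $\mathcal O(\mathbb C^q)$.

By Cartan's Theorem B, $\mathcal O(X_\theta)$ is the quotient of $\mathcal O(\mathbb C^q)$ by the ideal generated by finitely many polynomial equations of $X_\theta$. The functional $a_m$ vanishes on polynomial multiples of these equations, and hence on the whole ideal. So it descends to $\mathcal O(X_\theta)$.

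For $F\in\mathcal O(X_\theta)$ and $x\in X_\theta$, we claim that
$$F(x)=\sum_m a_m(F)t_m(x),\qquad a_m(F\circ\gamma^{-1})=a_{\gamma^{-1}m}(F).\tag{3.2}$$
Both identities hold for polynomials, so it suffices to see that all their terms are continuous on $\mathcal O(\mathbb C^q)$. For the first identity, this follows from (3.1), (F3) and Lemma 2.2(iv). For the second, it holds because $\gamma^{-1}$ is the restriction of a polynomial map of $\mathbb C^q$.

We define $a_m(f)(b)=a_m(f(b,\cdot))$, so that (i) holds. For a coordinate ball $V\subset\widehat B$, Theorem B extends $f$ from $V\times X_\theta$ to $V\times\mathbb C^q$. The estimate (3.1) then shows that $a_m(f)$ is holomorphic and satisfies (iii). Since $f(\gamma b,\cdot)=f(b,\cdot)\circ\gamma^{-1}$, the properties (ii) and (iv) follow from (3.2). ∎

## 4 Construction of a plurisubharmonic exhaustion

We fix a smooth strictly plurisubharmonic exhaustion $\rho$ of $B$. We write $\mathcal Lu(\xi)$ for the Levi form of $u$ on a $(1,0)$-vector $\xi$, and use the metric $|\xi|^2=\mathcal L\rho(\xi)$ on $B$ and on $\widehat B$. A function $h$ is *plurisuperharmonic* if $-h$ is plurisubharmonic and is not identically $-\infty$ on any component.

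**Definition 4.1.** Let $U\subset B$ be open. We say that $h\colon\widehat U\to(0,\infty]$ is a *majorant over $U$* if, for every compact set $K\subset\widehat U$, there is a constant $c_K>0$ such that
$$h(\gamma b)\ge c_K\|\gamma\|\qquad(b\in K,\ \gamma\in\Gamma).$$
We say that $\varphi$ satisfies *condition* (M) if there is a plurisuperharmonic majorant over every open set $U\Subset B$.

We first regularize a majorant.

**Lemma 4.2.** *Assume* (M). *Then over every open set $U\Subset B$ there is a smooth plurisuperharmonic majorant $h$ such that $|\partial\log h|$ is bounded.*

*Proof.* Take $U\Subset U'\Subset B$ and a plurisuperharmonic majorant $h'$ over $U'$. Embed $B$ in $\mathbb C^k$ as a closed submanifold. By the Docquier–Grauert theorem, there is a holomorphic retraction $r\colon W\to B$ of a neighborhood $W$. It lifts to a retraction $\widehat r$ of the covering $W\times_B\widehat B$ onto $\widehat B$. Put $u=h'\circ\widehat r$.

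Choose $\delta>0$ such that the balls of radius $2\delta$ centered on $\overline U$ lie in $r^{-1}(U')$. Such balls lift to the covering. Let $\chi\ge0$ be smooth on $\mathbb C^k$, supported in $|z|\le\delta$ and positive on $|z|\le\delta/2$. Then
$$h(w)=\int u(w+z)\chi(z)\,dz$$
is smooth and plurisuperharmonic near $\widehat U$.

The mean values of the positive superharmonic function $u$ over concentric balls decrease with the radius. Therefore
$$|\nabla h(w)|\le C\int_{|z|<\delta}u(w+z)\,dz\le4^kC\int_{|z|<\delta/2}u(w+z)\,dz\le C'h(w).$$
For a compact set $K\subset\widehat U$, the points $\widehat r(b+z)$ with $b\in K$ and $|z|\le\delta$ form a compact subset of $\widehat{U'}$. Since $\widehat r$ is equivariant, $h|_{\widehat U}$ is a majorant. ∎

The next lemma raises the growth of a majorant to a power larger than one. It also absorbs a small error in plurisuperharmonicity.

**Lemma 4.3.** *Given an open set $U\Subset B$ and $L>0$, there are $\varepsilon>0$ and a smooth function $\psi$ on $B$ with the following property. If a positive $C^2$ function $h$ on $\widehat U$ satisfies*
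$$|\partial\log h(\xi)|\le L|\xi|,\qquad\mathcal Lh(\xi)\le\varepsilon h|\xi|^2,\tag{4.1}$$
*then $H=h^{1+\varepsilon}e^{-\psi}$ is strictly plurisuperharmonic.*

*Proof.* Put $A=8L^2+1$, $\psi=\delta e^{A\rho}$ and $\kappa=A\psi$, where $\delta>0$ is so small that $\kappa\le1$ on $U$. Then
$$\partial\psi=\kappa\,\partial\rho,\qquad\mathcal L\psi(\xi)=\kappa\big(|\xi|^2+A|\partial\rho(\xi)|^2\big).$$
Let $v=\log h$ and $\varepsilon\le1$. By (4.1), we have $\mathcal Lv(\xi)\le\varepsilon|\xi|^2-|\partial v(\xi)|^2$. Hence
$$
\begin{aligned}
\frac{\mathcal LH(\xi)}H&=(1+\varepsilon)\mathcal Lv(\xi)-\mathcal L\psi(\xi)+|(1+\varepsilon)\partial v(\xi)-\partial\psi(\xi)|^2\\
&\le2\varepsilon(1+L^2)|\xi|^2-\mathcal L\psi(\xi)+4L\kappa|\xi||\partial\rho(\xi)|+\kappa|\partial\rho(\xi)|^2\\
&\le\big(2\varepsilon(1+L^2)-\kappa/2\big)|\xi|^2.
\end{aligned}
$$
In the last step we used $4L|\xi||\partial\rho(\xi)|\le\frac12|\xi|^2+8L^2|\partial\rho(\xi)|^2$. Since $\inf_U\kappa>0$, the result is negative for small $\varepsilon$ and $\xi\ne0$. ∎

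If $h$ is a majorant, then so is $H$. This gives a sufficient condition for (M).

**Corollary 4.4.** *Suppose that for every open set $U\Subset B$ there is $L>0$ such that, for every $\varepsilon>0$, some $C^2$ majorant over $U$ satisfies* (4.1). *Then* (M) *holds.*

**Proposition 4.5.** *If* (M) *holds, then $E_{GL_N}$ is Stein.*

*Proof.* We may replace $X_{GL_N}$ by its reduction. By [Pr], there are finitely many non-contractible loops $c_j$ such that $t=(t_{c_j})_j$ embeds $X_{GL_N}$ as a closed subspace of some $\mathbb C^q$. By Lemma 2.2, for every compact set $K'\subset X_{GL_N}$ there is a constant $C$ with
$$1+|t(\gamma x)|^2=1+\sum_j|t_{\gamma^{-1}c_j}(x)|^2\le e^{C\|\gamma\|}\qquad(x\in K').\tag{4.2}$$

Put $B_k=\{\rho<k\}$, and let $E_k$ be the part of $E_{GL_N}$ over $B_k$. Lemmas 4.2 and 4.3 give a smooth strictly plurisuperharmonic function $H$ on $\widehat{B_{k+1}}$ such that $H(\gamma b)\ge c_K\|\gamma\|^{1+\varepsilon}$ for $b$ in any compact set $K$. Consider the series
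$$\Phi(b,x)=\sum_{\gamma\in\Gamma}e^{-H(\gamma b)}\big(1+|t(\gamma x)|^2\big).$$
By (4.2), its terms are at most $\exp(-c_K\|\gamma\|^{1+\varepsilon}+C\|\gamma\|)$ on $K\times K'$. By Lemma 2.2(ii), it converges locally uniformly. It is $\Gamma$-invariant, so it defines a continuous function on $E_{k+1}$.

Each term is the exponential of a plurisubharmonic function. The term with $\gamma=1$ is the restriction of a smooth strictly plurisubharmonic function on $\widehat{B_{k+1}}\times\mathbb C^q$. Locally uniform limits of plurisubharmonic functions are plurisubharmonic also on singular spaces [FN]. So $\Phi$ is strongly plurisubharmonic.

The term with $\gamma=1$ also shows that $\Phi$ is proper over the compact set $\overline{B_k}$. Hence $\Phi+(k-\rho)^{-1}$ is a continuous strongly plurisubharmonic exhaustion of $E_k$. By Narasimhan's solution of the Levi problem [Na], $E_k$ is Stein.

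The hull of a compact subset of $B_k$ with respect to $\mathcal O(B)$ is contained in $B_k$. So the hull of a compact subset of $E_k$ with respect to $\mathcal O(E_{k+1})$ is contained in $E_k$, and $E_k$ is Runge in $E_{k+1}$. An increasing union of Stein open sets, each Runge in the next, is Stein [St]. ∎

## 5 Stein criterion over a Stein manifold

**Theorem 5.1.** *Let $B$ be a connected Stein manifold and let $\varphi\colon\pi_1(B)\to\mathrm{Mod}(S)$ be a homomorphism. Let $G$ be a non-commutative connected complex reductive group, and let $\theta\in\mathbb C^n$. The following conditions are equivalent.*

1. *$E_G$ is Stein.*
2. *$E_\theta$ is Stein.*
3. *There is $a\in\mathcal O(\widehat B)$, $a\not\equiv0$, such that $\sup_{\gamma\in\Gamma}\big(e^{\|\gamma\|}\sup_{\gamma K}|a|\big)<\infty$ for every compact set $K\subset\widehat B$.*
4. *$\varphi$ satisfies condition* (M).

*Proof.* The implications (4) ⇒ (1) ⇒ (2) follow from Proposition 4.5 and Lemma 2.3.

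Assume (2). Take curves $\alpha_1,\dots,\alpha_k$ which fill $S$, and a point $b_0\in\widehat B$. A fibre is a closed subspace of $E_\theta$. So Theorem B gives $f_j\in\mathcal O(E_\theta)$ with $f_j(b_0,\cdot)=t_{\alpha_j}$. Put
$$a=\prod_ja_{\alpha_j}(f_j).$$
By Proposition 3.2, we have $a(b_0)=1$. For $b$ in a compact set $K$ and any $T>0$, the same proposition gives
$$|a(\gamma b)|=\prod_j|a_{\gamma^{-1}\alpha_j}(f_j)(b)|\le C\exp\Big(-T\sum_j\ell(\gamma^{-1}\alpha_j)\Big).\tag{5.1}$$
For large $T$, Lemma 2.2(i) yields (3).

Assume (3), and let $U\Subset B$. Choose a compact set $K_0\subset\widehat B$ whose translates cover $\widehat U$, and a constant $C$ with $|a|\le Ce^{-\|\gamma\|}$ on $\gamma K_0$ for all $\gamma$. Then $h=\log C-\log|a|$ is plurisuperharmonic, and $h\ge\|\gamma\|$ on $\gamma K_0$. A compact subset of $\widehat U$ is covered by finitely many translates $\sigma K_0$, and $\|\gamma\sigma\|\ge\|\gamma\|/\|\sigma^{-1}\|$. So $h$ is a majorant over $U$, which proves (4). ∎

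When the monodromy is irreducible, a bundle which is not Stein has as few functions as Skoda's example.

**Corollary 5.2.** *Assume that $\Gamma$ leaves no nonempty multicurve in $\mathcal M$ invariant. Then either $E_\theta$ is Stein, or every holomorphic function on $E_\theta$ is constant on the fibres.*

*Proof.* Suppose that $f\in\mathcal O(E_\theta)$ is not constant on some fibre. By Proposition 3.2(ii), there is a nonempty $m\in\mathcal M$ with $a_m(f)\not\equiv0$. By Proposition 3.2(iv), we have $a_{\sigma m}(f)\not\equiv0$ for all $\sigma\in\Gamma$.

The subsurfaces filled by increasing finite subsets of $\Gamma m$ stabilize to a $\Gamma$-invariant subsurface. It must be $S$, since otherwise its essential boundary would be an invariant multicurve. So the components of finitely many translates $\sigma_jm$ fill $S$. The product $\prod_ja_{\sigma_jm}(f)$ is nonzero because $\widehat B$ is connected. It satisfies (3) by the same estimate as (5.1). ∎

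In the remaining sections, $E$ denotes any of the bundles $E_G$ and $E_\theta$ in Theorem 5.1.

## 6 Bundles over a hyperbolic Riemann surface

Let $B=\mathbb D/\Lambda$ be an open Riemann surface, where $\Lambda$ is a torsion-free Fuchsian group. We give $\mathbb D$ the metric of curvature $-1$. Let $s(\varphi)$ be the abscissa of convergence of
$$\sum_{\sigma\in\Lambda}\|\varphi(\sigma)\|\,e^{-s\,d(0,\sigma0)}.$$
It does not depend on the choice of the base point $0$.

**Theorem 6.1.** *If $s(\varphi)\le1$, then $E$ is Stein. The converse holds if $\Lambda$ is finitely generated and has no parabolic elements.*

*Proof.* Assume $s(\varphi)\le1$. For $1<s<2$, the function $k_s(z)=(1-|z|^2)^s$ satisfies $k_s(z)\le4^se^{-s\,d(0,z)}$ and
$$|\partial_z\log k_s|\le\frac{s}{1-|z|^2},\qquad\partial_z\partial_{\bar z}k_s=\frac{s(s|z|^2-1)}{(1-|z|^2)^2}\,k_s\le\frac{s(s-1)}{(1-|z|^2)^2}\,k_s.\tag{6.1}$$
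Its first and second derivatives, measured in the hyperbolic metric, are $O(k_s)$. So the series
$$h_s(z)=\sum_{\sigma\in\Lambda}\|\varphi(\sigma)\|\,k_s(\sigma^{-1}z)$$
converges locally in $C^2$. It is invariant under $\ker\varphi$, and $h_s(\sigma z)\ge\|\varphi(\sigma)\|k_s(z)$. Thus it defines a majorant over $B$.

The inequalities in (6.1) are invariant under the automorphisms of $\mathbb D$ and are preserved by positive sums. So $h_s$ satisfies them too. On $U\Subset B$, the hyperbolic metric is comparable with the metric $\mathcal L\rho$. Letting $s\to1$, we obtain (M) from Corollary 4.4.

Conversely, assume that $E$ is Stein and that $\Lambda\ne\{1\}$ is finitely generated without parabolic elements. The convex hull $Q\subset\mathbb D$ of the limit set then has compact quotient. We may assume $0\in Q$. For $t>0$, the open $t$-neighborhood $Q_t$ of $Q$ is a simply connected $\Lambda$-invariant domain, and $Q_t/\Lambda\Subset B$. By (M), there is a positive superharmonic function $h$ on $Q_{t+1}$ which is the pullback of a majorant.

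Take a small compact arc $J\subset\partial Q_t\cap\mathbb D$ whose translates are disjoint. There is $c>0$ with $h\ge c\|\varphi(\sigma)\|$ on $\sigma J$ for all $\sigma$. Let $u>0$ solve the Dirichlet problem on $Q_t$ for nonzero continuous boundary data which are supported in $J$ and take values in $[0,1]$. For every finite set $F\subset\Lambda$, the minimum principle gives
$$c\sum_{\sigma\in F}\|\varphi(\sigma)\|\,u\circ\sigma^{-1}\le h\qquad\text{on }Q_t.$$
Since $h$ is finite at some point, Harnack's inequality implies
$$\sum_{\sigma\in\Lambda}\|\varphi(\sigma)\|\,u(\sigma^{-1}0)<\infty.\tag{6.2}$$

A positive harmonic function on the disc $|z|<r$ has Euclidean logarithmic gradient at most $2/r$ at the origin. Every point of $Q$ is the center of a hyperbolic disc of radius $t$ contained in $Q_t$, which corresponds to $r=\tanh(t/2)$. So $|d\log u|\le\coth(t/2)$ on $Q$ in the hyperbolic metric. Integrating along a geodesic in $Q$, we get
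$$u(\sigma^{-1}0)\ge u(0)\,e^{-\coth(t/2)\,d(0,\sigma0)}.$$
By (6.2), we have $s(\varphi)\le\coth(t/2)$. It remains to let $t\to\infty$. ∎

For an annulus, we obtain the analogue of Zaffran's theorem.

**Corollary 6.2.** *Let $B=\{1<|z|<e^\mu\}$, with monodromy $\gamma\in\mathrm{Mod}(S)$. Then $E$ is Stein if and only if $\mu\log\lambda(\gamma)\le2\pi^2$.*

*Proof.* The group $\Lambda$ is generated by a hyperbolic element of translation length $2\pi^2/\mu$. Since $\lambda(\gamma^{-1})=\lambda(\gamma)$, we have $s(\varphi)=\mu\log\lambda(\gamma)/(2\pi^2)$. ∎

**Corollary 6.3.** *Let $S$ be closed. Let $\Lambda$ be a finitely generated free subgroup, without parabolic elements, of the Veech group of a holomorphic quadratic differential on $S$. Let $\varphi$ lift $\Lambda$ to affine homeomorphisms. Then the bundle $E$ over $\mathbb D/\Lambda$ is Stein if and only if the limit set of $\Lambda$ has Hausdorff dimension at most $1/2$.*

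*Proof.* Flat and hyperbolic lengths of curves are comparable, and the flat geodesics of a filling system contain segments in two different directions. So $\|\varphi(\sigma)\|$ is comparable with the operator norm of the derivative of $\varphi(\sigma)$, which is $e^{d(0,\sigma0)/2}$. Hence $s(\varphi)=\delta+1/2$, where $\delta$ is the critical exponent of $\Lambda$. It equals the Hausdorff dimension of the limit set [Su]. ∎

## 7 Bundles over an affine variety and the moduli space of connections

An open Riemann surface is *parabolic* if it has no Green function. Smooth affine curves are parabolic, and so are finite coverings of parabolic surfaces. We use the following facts on a subgroup $\Gamma\subset\mathrm{Mod}(S)$; see [Iv, Mc].

- **(G1)** Either $\Gamma$ contains a free group of rank two, or it has a free abelian subgroup of finite rank and finite index.
- **(G2)** If $\lambda=1$ on $\Gamma$, then a subgroup of finite index consists of products of powers of the Dehn twists about the components of one multicurve.
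- **(G3)** If $\Gamma$ is infinite and leaves no nonempty multicurve in $\mathcal M$ invariant, then it contains a pseudo-Anosov element.

**Theorem 7.1.** *Let $B$ be a smooth connected affine variety or a parabolic open Riemann surface. Then $E$ is Stein if and only if $\lambda(\gamma)=1$ for all $\gamma\in\Gamma$.*

*Proof.* Assume that $\lambda=1$ on $\Gamma$. By (G2), $\Gamma$ is finitely generated. Twisting $k$ times about $\alpha$ increases the length of $\beta$ by at most $|k|\,i(\alpha,\beta)\ell(\alpha)$. So (G2) and (F1) give $\|\gamma\|\le C(1+|\gamma|)$, where $|\gamma|$ is the word length.

Given $U\Subset B$, choose $\chi\in C_c^\infty(\widehat B)$ with $\sum_\sigma\chi\circ\sigma^{-1}=1$ over a neighborhood of $\overline U$. Put $v=\sum_\sigma|\sigma|\,\chi\circ\sigma^{-1}$. Over that neighborhood, we have
$$v(\gamma b)-|\gamma|=\sum_\sigma(|\gamma\sigma|-|\gamma|)\,\chi(\sigma^{-1}b).$$
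On compact sets, the right-hand side is bounded in $C^2$ uniformly in $\gamma$. Therefore $e^{\eta v}$ is a majorant for every $0<\eta\le1$. It satisfies (4.1) with a fixed $L$ and with $\varepsilon=O(\eta)$. By Corollary 4.4 and Theorem 5.1, $E$ is Stein.

Conversely, assume that $E$ is Stein. By the Lefschetz theorem [GM], a smooth affine variety of positive dimension contains a smooth connected closed algebraic curve whose fundamental group surjects onto that of the variety. So we may assume that $B$ is a parabolic Riemann surface. Condition (M) holds by Theorem 5.1.

*Step 1: $\Gamma$ is amenable.* We use a weighted form of Brooks's argument [Br] on the bottom of the spectrum of a covering, with test functions made from majorants.

Take a coordinate disc $D\Subset B$ and a smooth function $V\ge0$ with compact support in $D$ and $\int V=1$. Exhaust $B$ by smoothly bounded domains $U_k\Supset D$. Let $\psi_k$ solve $-\Delta\psi_k=V$ in $U_k$ with zero boundary values. Since $B$ is parabolic,
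$$\varepsilon_k:=\big(\min_{\operatorname{supp}V}\psi_k\big)^{-1}\longrightarrow0.$$
Let $h_k$ be a majorant as in Lemma 4.2 over a neighborhood of $\overline{U_k}$. With $s=s_0$ from Lemma 2.2(ii), put
$$w_k=\psi_k^{1+s}h_k^{-s}\qquad\text{on }\widehat{U_k}.$$
The function $(x,y)\mapsto x^{1+s}y^{-s}$ is convex for $x\ge0$ and $y>0$, and $\Delta h_k\le0$. Hence
$$\Delta w_k\ge(1+s)(\psi_k/h_k)^s\Delta\psi_k-s(\psi_k/h_k)^{1+s}\Delta h_k\ge-(1+s)\varepsilon_kVw_k.$$

For fixed $k$, both $w_k$ and $|\nabla w_k|$ are $O(h_k^{-s})$. They are square integrable by Lemma 2.2(ii), and $w_k$ vanishes on the boundary. Multiplying by $w_k$ and integrating by parts with cutoff functions of bounded gradient, we get
$$\mathcal E_k:=\int|\nabla w_k|^2\le(1+s)\varepsilon_k\int Vw_k^2.\tag{7.1}$$

Fix a lift $D_0\subset\widehat B$ of $D$, and define a nonzero vector $\eta_k\in\ell^2(\Gamma)$ by $\eta_k(\gamma)=\int_{\gamma D_0}Vw_k$. The Poincaré inequality on the discs $\gamma D_0$ gives $\int Vw_k^2\le\|\eta_k\|_2^2+C\mathcal E_k$, with $C$ independent of $k$. So (7.1) implies $\mathcal E_k\le2(1+s)\varepsilon_k\|\eta_k\|_2^2$ for large $k$.

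For $\sigma\in\Gamma$, choose a smoothly bounded domain $W_\sigma\Subset\widehat B$ containing $D_0\cup\sigma D_0$. Its translates have bounded overlap, and they all lie in $\widehat{U_k}$ for large $k$. The Poincaré inequality on these translates gives
$$\sum_{\gamma}|\eta_k(\gamma\sigma)-\eta_k(\gamma)|^2\le C_\sigma\mathcal E_k\le2C_\sigma(1+s)\varepsilon_k\|\eta_k\|_2^2.$$
Thus the regular representation of $\Gamma$ has almost invariant vectors, and $\Gamma$ is amenable.

*Step 2: $\lambda=1$ on $\Gamma$.* By (G1), after passing to a finite covering of $B$, we may assume $\Gamma\cong\mathbb Z^d$. This is harmless, since $\lambda(\gamma^k)=\lambda(\gamma)^{|k|}$. The function $\log\lambda$ is subadditive on the abelian group $\Gamma$, so it extends to a seminorm on $\Gamma\otimes\mathbb R$.

Suppose that this seminorm is nonzero. The Hahn–Banach theorem gives a nonzero homomorphism $\tau\colon\Gamma\to\mathbb R$ with $\tau(\gamma)\le\log\lambda(\gamma)\le\log\|\gamma\|$. Choose a simple loop in $B$ on which $\tau\circ\varphi\ne0$, and a compact annular neighborhood $A$ of it. Let $\chi\in C_c^\infty(B)$ be any real function equal to $1$ on $A$.

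Take $U\Subset B$ containing $\operatorname{supp}\chi$, and a majorant $h$ over $U$ as in Lemma 4.2. Put
$$h_0(b)=\inf_{\gamma\in\Gamma}e^{-\tau(\gamma)}h(\gamma b).$$
This function is positive because $h$ is a majorant. Its logarithm is locally Lipschitz because $|d\log h|$ is bounded. Being a continuous infimum of superharmonic functions, it is superharmonic. Moreover, $h_0(\gamma b)=e^{\tau(\gamma)}h_0(b)$.

So $\omega=d\log h_0$ descends to a closed form on $U$ whose periods are given by $\tau\circ\varphi$. Testing $-\Delta h_0\ge0$ against $\chi^2/h_0$ gives
$$\int_A|\omega|^2\le\int_B\chi^2|\omega|^2\le4\int_B|d\chi|^2.$$
The Cauchy–Schwarz inequality along parallel loops in $A$ bounds the left-hand side below by a positive constant which depends only on $A$ and $\tau$. Since $B$ is parabolic, the right-hand side can be made arbitrarily small. This is a contradiction. ∎

**Corollary 7.2.** *Let $\mathcal C\to B$ be a smooth projective family of connected curves of genus $g\ge2$ over a smooth connected affine variety. Let $G$ be a non-commutative connected reductive group. Then the relative moduli space $M_{\mathrm{DR}}(\mathcal C/B,G)$ of $G$-connections is Stein if and only if the family is isotrivial.*

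*Proof.* By C.T. Simpson's Riemann–Hilbert correspondence [Si, Sections 7 and 9], the moduli space is analytically isomorphic to $E_G$. If the family is isotrivial, then $\Gamma$ is finite and $E_G$ is Stein.

Otherwise the family is non-isotrivial over some smooth affine curve mapping to $B$. By H. Shiga's theorem [Sh], the monodromy group over that curve is infinite and leaves no nonempty multicurve invariant. By (G3), it contains an element with $\lambda>1$. So $E_G$ is not Stein by Theorem 7.1. ∎

**Example 7.3.** Let $S$ be the four-holed sphere and $B=\mathbb C\setminus\{0,1\}$. For generic parameters, the phase space of the sixth Painlevé equation is biholomorphic to $E_\theta$, by the work of M. Inaba, K. Iwasaki and M.-H. Saito [IIS]. Here $\varphi$ identifies $\pi_1(B)$ with $\mathrm{Mod}(S)$, which is the level two subgroup of $PSL_2(\mathbb Z)$. The stretch is comparable with the matrix norm.

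By Theorem 7.1, the phase space is not Stein. By Corollary 5.2, its holomorphic functions depend only on the time variable. Theorem 6.1 decides whether its part over a domain bounded by finitely many disjoint Jordan curves is Stein.

On the other hand, consider any holomorphic map $\{1<|z|<e^\mu\}\to B$, with monodromy $\gamma$. The translation length of $\gamma$ on the upper half-plane is $2\log\lambda(\gamma)$. By the Schwarz lemma, it is at most $2\pi^2/\mu$. So the pullback of the phase space to the annulus is Stein by Corollary 6.2.
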